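\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\dia}{\diamondsuit}
\newcommand{\hrt}{\heartsuit}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\CT}{\mathrm{CT}\,}
\newcommand{\Hom}{\mathrm{Hom}}
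\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[]{Affine Demazure characters of classical type and nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimozono expressed certain Demazure characters of affine type A through
coordinate rings of nilpotent orbit closures. This is extended to every
nonexceptional affine type, at every level and with no large rank
hypothesis. The graded multiplicities are identified with parabolic
$q$-analogues for the Howe dual group. For the nonexceptional diagrams
without a fork, a formula is obtained for every highest weight and every
Weyl group element, using nilpotent orbits of the cyclic quiver. The
vanishing conjecture of Orr and Shimozono is proved for cyclic quivers.
\end{abstract}

\maketitle

\section{Introduction}

Shimozono \cite[Theorem 2]{S} proved that the graded multiplicities in
certain Demazure submodules of $\VV(l\La_0)$, in type $A^{(1)}_{n-1}$,
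are Poincar\'e polynomials $K_{\tau;\mu}(q)$ of the coordinate ring of a
nilpotent orbit closure $X_\mu$. The case $l=1$ goes back to
\cite{KMOTU}. His theorem has since been carried in three directions.
\begin{enumerate}
\item In type A, Blasiak, Morse and Pun \cite{BMP} identified Catalan
functions with the characters of a family of generalized Demazure
modules. Kato \cite{Ka} proved the accompanying cohomology vanishing.
\item In the other nonexceptional types, Lecouvey, Okado and Shimozono
\cite{LOS} expressed one-dimensional sums through those of type A, as
conjectured in \cite{SZ2}, provided that the rank is large.
\item In finite rank, Gerber, Ion, Lecouvey and Lenart \cite{GILL},
following Choi, Kim and Lee \cite{CKL}, identified the one-dimensional
sums of column crystals with Lusztig $q$-analogues for a Howe dual group.
They leave types $B_n^{(1)}$ and $D_n^{(1)}$ open.
\end{enumerate}

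Theorem \ref{main} below gives Shimozono's formula in all nonexceptional
types, at all levels and in all ranks. The polynomials $K_{\tau;\mu}(q)$
are unchanged, and each Schur function is replaced by an explicit sum of
universal characters. In small rank this sum has cancellations. Theorem
\ref{howe} removes them: each graded multiplicity is a parabolic
$q$-analogue attached to a nilpotent variety of the Howe dual group. Thus,
for Demazure modules, the rank hypothesis in (2) and the restriction to
columns in (3) are both removed. Types $B_n^{(1)}$ and $D_n^{(1)}$ are
included, and correspond to nilpotent symmetric matrices.

One would like such a formula for every Demazure module. This is achieved
for all nonexceptional diagrams without a fork, with $X_\mu$ replaced by a
nilpotent orbit closure of a cyclic quiver. Theorem \ref{typeA} treats
every highest weight and every Weyl group element in type $A^{(1)}_{n-1}$,
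at the level of modules. Theorem \ref{nofork} does the same for
characters in types $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. For
forked diagrams we obtain only the characters of Theorem \ref{main}. We do
not treat exceptional types, spin factors taken singly, or the nonperfect
crystals allowed in \cite{LOS} and \cite{GILL}.

The proof of Theorem \ref{main} has three steps. First, the Demazure
operator of a translation is written as a difference operator followed by
a Weyl symmetrization; related operators occur in \cite{DFK}. Second, the
creation operators of \cite{SZ1} are conjugated by a Littlewood series, as
in \cite{SZ2}. Third, the two operators are compared. They differ by
terms with negative exponents, and a degree bound shows that the
symmetrization kills these terms in every rank.

As an application of the geometry behind Theorem \ref{typeA}, the last
section proves the vanishing conjecture of Orr and Shimozono \cite{OS} for
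cyclic quivers.

\section{Notation and statement of main results}

\subsection{Affine algebras of classical type}
Outside type A, a nonexceptional affine diagram is a chain whose two ends
are of type $B$, $C$ or $D$, the last being a fork. Let $\dia$ be the type
of the end at node $0$ and $\hrt$ that of the end at node $n$. The simple
roots are $\alpha_i=\eps_i-\eps_{i+1}$ for $0<i<n$, together with
$\alpha_0$ and $\alpha_n$ from the first table. The second table names
the algebra; a dagger denotes the reversed labeling.
\begin{equation*}
\begin{array}{c|ccc}
 & B & C & D\\ \hline
\alpha_0 & \eta-\eps_1 & 2\eta-2\eps_1 & 2\eta-\eps_1-\eps_2\\
\alpha_n & \eps_n & 2\eps_n & \eps_{n-1}+\eps_n
\end{array}
\end{equation*}
\begin{equation*}
\begin{array}{c|ccc}
\dia\backslash\hrt & B & C & D\\ \hline
B & D_{n+1}^{(2)} & A_{2n}^{(2)} & B_n^{(1)\dagger}\\
C & A_{2n}^{(2)\dagger} & C_n^{(1)} & A_{2n-1}^{(2)\dagger}\\
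D & B_n^{(1)} & A_{2n-1}^{(2)} & D_n^{(1)}
\end{array}
\end{equation*}
The rank $n$ is at least $2$ plus the number of forks. The null root is
$2\eta$, except in type $D_{n+1}^{(2)}$, where it is $\eta$. Omitting node
$0$ gives a simple Lie algebra $\overline{\mathfrak g}$ of type $\hrt_n$,
with Weyl group $\Wb$ and longest element $w_0$. Put
\begin{equation*}
z_i=e^{\eps_i},\qquad p=e^{-\eta},\qquad q=p^2,\qquad
n_*=\begin{cases} n-1&\text{if $\hrt=D$}\\ n&\text{otherwise.}\end{cases}
\end{equation*}

Let $\kappa=\La_0/2$ if $\dia=C$ and $\kappa=\La_0$ otherwise. Let
$\bar\sigma_i$ change the sign of $\eps_i$, and define $\sigma_i$ by
\begin{equation*}
\sigma_i(\eps_i)=2\eta-\eps_i,\qquad \sigma_i(\kappa)=\kappa+\eps_i-\eta .
\end{equation*}
Both fix the other members of the basis $\eps_1,\dots,\eps_n,\eta,\kappa$.
Then $\sigma_1$ is the simple reflection $r_0$ if $\dia\ne D$, and is a
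diagram automorphism if $\dia=D$. Likewise $\bar\sigma_n$ is $r_n$ or a
diagram automorphism. Extend the affine Weyl group $W$ by these two
elements. The extended group contains the translations
$t_\la=\prod_i(\sigma_i\bar\sigma_i)^{\la_i}$ for $\la\in\Z^n$.

Let $\VV_w(\La)$ be the Demazure module of extremal weight $w\La$. Its
character is $\pi_w e^\La$ \cite[Chapter 8]{Ku}, where $\pi_w$ is the
product, along a reduced word, of the operators
$\pi_iF=(F-e^{-\alpha_i}r_iF)/(1-e^{-\alpha_i})$. For a diagram
automorphism $\theta$ put $\pi_{w\theta}=\pi_w\theta$ and
$\VV_{w\theta}(\La)=\VV_w(\theta\La)$.

Let $R=(R_1,\dots,R_m)$ be a sequence of rectangles $R_j=(L_j^{k_j})$. It
is \emph{dominant} if $L_1\ge\dots\ge L_m$. It is \emph{admissible} if
moreover $k_j\le n_*$ for all $j$ and, when $\dia=C$, all $L_j$ are even.
With $\varpi_k=\eps_1+\dots+\eps_k$, define for admissible $R$
\begin{equation*}
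\DD_{(L^k)}f=e^{-L\kappa}\,\pi_{t_{-\varpi_k}}(e^{L\kappa}f),\qquad
D_R=\DD_{R_1}\dotsm\DD_{R_m}1 .
\end{equation*}
Then $e^{L_1\kappa}D_R$ is a generalized Demazure character \cite{LLM}.
For the standard labelings, Naoi \cite{Na} identifies $D_R$, up to
normalization, with the energy-graded character of a tensor product of
perfect Kirillov--Reshetikhin crystals.

\subsection{Symmetric functions and Poincar\'e polynomials}
Let $\Sym$ be the ring of symmetric functions in an alphabet $Z$ over
$\Z[p^{\pm1}]$. We use plethystic notation, with
$\Omega[Z]=\sum_r s_{(r)}[Z]$. Put
\begin{equation*}
\Theta_D(v)=\prod_{a<b}\frac1{1-v_av_b},\qquad
\Theta_C(v)=\frac{\Theta_D(v)}{\prod_a(1-v_a^2)},\qquad
\Theta_B(v)=\frac{\Theta_D(v)}{\prod_a(1-v_a)} .
\end{equation*}
Then $\Theta_\dia=\sum_{\beta\in\mathcal P_\dia}s_\beta$, where
$\mathcal P_B$, $\mathcal P_C$ and $\mathcal P_D$ consist of all
partitions, those with even rows, and those with even columns \cite{Mac}.
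Let $\Xi=\Theta_D^{-1}$ if $\hrt=C$ and $\Xi=\Theta_C^{-1}$ otherwise. The
universal characters $\chi_\nu$ are defined by
\begin{equation}\label{universal}
\sum_\nu\chi_\nu[Z]\,s_\nu(v)=\Xi(v)\,\Omega[Zv].
\end{equation}
Let $\bz$ be the alphabet $\sum_i(z_i+z_i^{-1})$, with $1$ added if
$\hrt=B$, and let $N$ be its size. If $\nu$ has at most $n_*$ parts, then
$\chi_\nu[\bz]$ is the irreducible $\overline{\mathfrak g}$-character of
highest weight $\nu$. If $\hrt=D$ and $\nu$ has $n$ parts, it is the sum of
the two irreducible characters with highest weights
$(\nu_1,\dots,\pm\nu_n)$. Longer $\nu$ are handled by the modification
rules \cite{KT}. Define a linear map $\TT$ on $\Sym$ by
\begin{equation}\label{T}
\TT\,\Omega[Zv]=\Theta_\dia(v)\,\Xi(pv)\,\Omega[pZv],\quad\text{that is,}\quad
\TT s_\tau=\sum_{\nu}\sum_{\beta\in\mathcal P_\dia}
c^\tau_{\nu\beta}\,p^{|\nu|}\chi_\nu .
\end{equation}

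Given $R$, cut $\{1,\dots,\sum_j k_j\}$ into consecutive blocks of sizes
$k_1,\dots,k_m$. Write $a\prec b$ if $a$ lies in an earlier block than
$b$, and let $\gamma(R)=(L_1^{k_1},\dots,L_m^{k_m})$. Put
\begin{equation}\label{K}
K_{\tau;R}(q)=\CT\ s_\tau(x)\,x^{-\gamma(R)}\,
\frac{\prod_{a<b}(1-x_b/x_a)}{\prod_{a\prec b}(1-qx_b/x_a)},
\end{equation}
where $\mathrm{CT}$ is the constant term after expanding the denominator
in geometric series. Two known facts are needed.
\begin{enumerate}
\item[(K1)] \cite{SW} Let $X_\mu\subset gl_{|\mu|}$ be the closure of the
nilpotent class of Jordan type $\mu^t$. If $R_j=(L^{\mu_j})$ for all $j$,
and $\tau$ is a partition of $L|\mu|$ with at most $|\mu|$ parts, then
$K_{\tau;R}(q)$ equals
\begin{equation*}
K_{\tau;\mu}(q)=\sum_{d\ge0}q^d\dim\Hom_{sl_{|\mu|}}(V^\tau,\C[X_\mu]_d).
\end{equation*}
\item[(K2)] \cite{ScW,S1,S2} Let $R$ be dominant and let $R^t$ be a
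dominant arrangement of the transposed rectangles. Then
$K_{\tau;R}(q)=q^{\|R\|}K_{\tau^t;R^t}(q^{-1})$, where
$\|R\|=\sum_{i<j}|R_i\cap R_j|$.
\end{enumerate}

\subsection{Main result}

\begin{thm}\label{main}
For each of the nine pairs $(\dia,\hrt)$ and every admissible $R$,
\begin{equation*}
D_R=\sum_\tau K_{\tau;R}(q)\,(\TT s_\tau)[\bz].
\end{equation*}
In particular, let $l\ge1$, let $L\kappa=l\La_0$, let $\mu$ be a partition
with $\mu_1\le n_*$, and put $w_\mu=t_{-\mu^t}$. Then
\begin{equation*}
e^{-l\La_0}\,\ch\VV_{w_\mu}(l\La_0)=\sum_\tau K_{\tau;\mu}(q)
\sum_{\nu}\sum_{\beta\in\mathcal P_\dia}
c^\tau_{\nu\beta}\,p^{|\nu|}\,\chi_\nu[\bz],
\end{equation*}
where $\tau$ runs over the partitions of $L|\mu|$ with at most $|\mu|$ parts.
\end{thm}

\begin{rem}
This covers every $\overline{\mathfrak g}$-stable Demazure submodule of
$\VV(l\La_0)$, except when $\hrt=D$ and the translation has no zero
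coordinate. There the formula is false. Its right side is invariant under
$z_n\mapsto z_n^{-1}$, and the top degree of its left side is not.
\end{rem}

\subsection{The Howe dual form}
Let $R$ be admissible, $M=\sum_jL_j$ and $|R|=\sum_jk_jL_j$. Order the
rectangles by weakly increasing height, and cut $\{1,\dots,M\}$ into
blocks of the corresponding sizes $L_j$. In this subsection $\prec$ refers
to these blocks. Let $\hat\gamma$ be the weight equal to $N/2-k_j$ on the
block of $R_j$.

Let $G'=Sp_{2M}$ if $\hrt=C$ and $G'=Spin_{2M}$ otherwise, with torus
coordinates $\xi_a$. Its set $\Phi'$ of positive roots consists of
$\xi_a/\xi_b$ and $\xi_a\xi_b$ for $a<b$, together with the $\xi_a^2$ if
$\hrt=C$. Let $\Psi$ consist of
\begin{equation*}
\xi_a/\xi_b\ \ (a\prec b),\qquad \xi_a\xi_b\ \ (a<b),\qquad
\xi_a\ \ (\text{if }\dia=B),\qquad \xi_a^2\ \ (\text{if }\dia=D).
\end{equation*}
Put $q_\beta=q^{1/2}$ if $\beta=\xi_a$, and $q_\beta=q$ for the other
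$\beta\in\Psi$. For $\la\subset(M^n)$ let
$\la^\dagger=(N/2-\la^t_M,\dots,N/2-\la^t_1)$, and let $\psi_\la$ be the
irreducible $G'$-character of highest weight $\la^\dagger$. If $\hrt\ne C$
and $\la^\dagger_M\ne0$, add to $\psi_\la$ the irreducible character
obtained by changing the sign of $\la^\dagger_M$. Define
\begin{equation*}
\KK_{\la;R}(q)=\CT\ \psi_\la\,\xi^{-\hat\gamma}\,
\frac{\prod_{\alpha\in\Phi'}(1-\alpha^{-1})}
{\prod_{\beta\in\Psi}(1-q_\beta\,\beta^{-1})} .
\end{equation*}

\begin{thm}\label{howe}
For each of the nine pairs $(\dia,\hrt)$ and every admissible $R$,
\begin{equation*}
D_R=q^{\|R\|+|R|/2}\sum_{\la\subset(M^n)}\KK_{\la;R}(q^{-1})\,\chi_\la[\bz].
\end{equation*}
In particular $\KK_{\la;R}$ has nonnegative coefficients.
\end{thm}

The geometric meaning is as follows. Let $V'=\C^{2M}$, and let $P'$ be the
parabolic with Levi factor of type $\prod_j GL_{L_j}$ given by the blocks.
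The set $\Psi$ is the set of weights of a $P'$-stable subspace
$\mathfrak u$ of $V'\oplus\bigwedge^2V'$, $\bigwedge^2V'$ or $S^2V'$,
according as $\dia=B$, $C$ or $D$. The bundle $G'\times^{P'}\mathfrak u$
collapses into the nullcone of that representation. By Bott's theorem,
$\KK_{\la;R}$ is the graded multiplicity of $\psi_\la$ in the Euler
characteristic of the line bundle of weight $\hat\gamma$ on it. In types
$A_{2n-1}^{(2)}$, $A_{2n}^{(2)\dagger}$ and $A_{2n-1}^{(2)\dagger}$ the
bundle is $T^*(G'/P')$, and the higher cohomology vanishes \cite{Br}.

\begin{cor}
In type $A^{(2)}_{2n-1}$ let $\mu=(n^m)$. Let $X'\subset sp_{2lm}$ be the
normalized closure of the class with $l$ Jordan blocks of size $2m$. The
graded multiplicity of $\chi_\la[\bz]$ in $\VV_{w_\mu}(l\La_0)$ is
$q^{lnm^2/2}$ times the Poincar\'e polynomial, evaluated at $q^{-1}$, of
the $\la^\dagger$-isotypic component of $\C[X']$.
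\end{cor}
\begin{proof}
Here $\hat\gamma=0$. The class is even and $P'$ is its Jacobson--Morozov
parabolic, so $T^*(G'/P')$ resolves $X'$.
\end{proof}

\begin{ex}
In type $A_5^{(2)}$ take $l=1$, $\mu=(3,3)$ and $\la=(1,1)$. Then
$K_{\tau;\mu}=q^a$ for $\tau=(2^a1^{6-2a})$. In Theorem \ref{main} the
terms with $\nu=\la$ give $q+q^2+2q^3$, which is the large rank answer.
Since $\chi_{(1^6)}[\bz]=-\chi_{(1,1)}[\bz]$, the true multiplicity is
$q+q^2+q^3$. Theorem \ref{howe} gives $q^6(q^{-3}+q^{-4}+q^{-5})$, from the
generalized exponents of the $sp_4$-module of highest weight $(3,1)$.
\end{ex}

\subsection{Arbitrary highest weights}\label{arbitrary}
Fix $r\ge1$. Let $V=\bigoplus_{j\in\Z/r}V_j$ be a finite-dimensional
graded space and $G=\prod_jGL(V_j)$. Let $A_0$ be a nilpotent endomorphism
of degree one, and $\XX$ the closure of its $G$-orbit. Fix integers
$l_j\ge0$. For an $r$-tuple $\tau$ of partitions write
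$S_\tau V=\bigotimes_jS_{\tau^j}V_j$, and put
\begin{equation*}
\mathcal M_\tau=\Hom_G\Bigl(S_\tau V^*\otimes\bigotimes_j(\det V_j)^{l_j},
\ \C[\XX]\Bigr).
\end{equation*}
This space is graded by polynomial degree. Let $K^{\XX}_\tau(q)$ be its
Poincar\'e polynomial.

Let $U$ be a $\Z/r$-graded space of dimension $n\ge2$ with
$\dim U_j\ge\dim(V_j\cap\ker A_0)$. Let $\zeta$ have degree one, and put
$Q=U((\zeta))/\zeta U[[\zeta]]=U[\zeta^{-1}]$. Let $\YY^\circ$ be the set
of graded $\zeta$-stable subspaces $N\subset Q$ with
$(N,\zeta)\cong(V,A_0)$. Let
\begin{equation*}
\VV\subset\bigotimes_j\Bigl(\bigwedge\nolimits^{\dim V_j}Q_j\Bigr)^{\otimes l_j}
\end{equation*}
be the span of the lines $\bigotimes_j(\det N_j)^{\otimes l_j}$ for
$N\in\YY^\circ$, graded by the degree in $\zeta^{-1}$.

\begin{thm}\label{typeA}
\emph{(a)} Up to a twist by a character, $\VV$ is a Demazure module of
$\widehat{sl}_n$, and every Demazure module of $\widehat{sl}_n$ arises in
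this way.

\emph{(b)} As graded $\prod_jGL(U_j)$-modules,
$\VV\cong\bigoplus_\tau\mathcal M_\tau^*\otimes S_\tau U$.
\end{thm}

For $r=1$ and $\dim V=n$ we have $\XX=X_\mu$, and taking characters gives
\cite[Theorem 2]{S}.

Now let $\dia,\hrt\in\{B,C\}$ and $r=2n$. For the next theorem and its
proof only, put $q=p^2=e^{-\eta/n}$. Define $\eps_j$ for all $j\in\Z$ by
$\eps_{1-j}=2\eta-\eps_j$ and $\eps_{2n+1-j}=-\eps_j$. Then $W$ permutes
the $\eps_j$, and we write $w\eps_j=\eps_{w(j)}$.

Let $\La$ be dominant integral and $w\in W$. For $0\le i\le n$ let
$l_{i+1}=\langle\alpha_i^\vee,\La\rangle$, doubled if $i$ is an end node of
type $C$. Extend to all $j\in\Z/2n$ by $l_j=l_{2-j}$. Let $A_0$ have one
Jordan block for each $i$ modulo $2n$ with $w^{-1}(i)<i$, of size
$i-w^{-1}(i)$ and with kernel in degree $i$. For alphabets $Z_j$ and $v_j$
indexed by $\Z/2n$, put $s_\tau=\prod_js_{\tau^j}[Z_j]$ and
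\begin{equation*}
\Theta(v)=\Theta_\dia(v_1)\,\Theta_\hrt(v_{n+1})\prod_{j=2}^n\Omega[v_jv_{2-j}],
\qquad \Xi(v)=\prod_{j=1}^n\Omega[-v_jv_{1-j}].
\end{equation*}
Define $\TT$ by $\TT\,\Omega[\sum_jZ_jv_j]=\Theta(v)\,\Xi(pv)\,\Omega[p\sum_jZ_jv_j]$.

\begin{thm}\label{nofork}
In types $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$, for every
dominant integral $\La$ and every $w\in W$,
\begin{equation*}
e^{-\La}\,\ch\VV_w(\La)=\sum_\tau K^{\XX}_\tau(q)\,
(\TT s_\tau)\big|_{Z_j=q^{n+1/2-j}e^{\eps_j}} .
\end{equation*}
\end{thm}

\section{Demazure operators and creation operators}\label{operators}

In this section $R=(L^k)$ is a single admissible rectangle, and
$[k]=\{1,\dots,k\}$.

\subsection{The Demazure operator of a rectangle}
Put $y_a=pz_a$, so that $\sigma_a$ inverts $y_a$ and multiplies $e^\kappa$
by $y_a$. For $I\subset[k]$ write $\sigma_I=\prod_{a\in I}\sigma_a$ and
$y_I=\prod_{a\in I}y_a$. Sums over $I$ run over all subsets of $[k]$ if
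$\dia\ne D$, and over those with $k-|I|$ even if $\dia=D$.

\begin{lem}\label{factor}
Let $f$ be a Laurent polynomial in the $z_i$. If $f$ is symmetric in
$z_1,\dots,z_k$, then
\begin{equation}\label{difference}
e^{-L\kappa}\,\pi_{\sigma_{[k]}}(e^{L\kappa}f)
=\sum_I y_I^L\,\sigma_I\bigl(f\,\Theta_\dia(y_1,\dots,y_k)\bigr).
\end{equation}
If $f$ is invariant under all signed permutations, then $\DD_Rf$ is
obtained by applying $\pi_{w_0}$ to \eqref{difference}.
\end{lem}
\begin{proof}
Let $J=\{0,\dots,k-1\}$, except that $J$ is empty if $\dia=D$ and $k=1$.
The root subsystem $\Phi_J$ has type $\dia_k$, and
\begin{equation*}
\prod_{\alpha\in\Phi_J^+}(1-e^{-\alpha})^{-1}
=\Theta_\dia(y_1,\dots,y_k)\prod_{a<b\le k}(1-z_b/z_a)^{-1}.
\end{equation*}
The element $\sigma_{[k]}$ is the longest element $w_J$ of $W_J$, unless
$\dia=D$ and $k$ is odd. In that case it is $w_J\sigma_1$, and $\sigma_1$
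preserves $\Phi_J^+$. The Weyl formula for $\pi_{w_J}$ therefore gives, in
all cases,
\begin{equation*}
\pi_{\sigma_{[k]}}F=\sum_{v\in W_J\sigma_{[k]}}
v\Bigl(F\prod_{\alpha\in\Phi_J^+}(1-e^{-\alpha})^{-1}\Bigr).
\end{equation*}
The coset consists of the products $\sigma_Iu$ with $u\in S_k$. The sum of
$\prod_{a<b}(1-z_b/z_a)^{-1}$ over $S_k$ is $1$. This proves
\eqref{difference}.

The translation $t_{-\varpi_k}$ sends the positive roots of
$\overline{\mathfrak g}$ to positive roots. Hence $t_{-\varpi_k}w_0$ has
length $\ell(t_{-\varpi_k})+\ell(w_0)$, and is the longest element of its
double coset under $\Wb$. Since $k\le n_*$, this double coset contains
$t_{\varpi_k}=\sigma_{[k]}\bar\sigma_1\dotsm\bar\sigma_k$. So it contains
$\sigma_{[k]}\theta$, where $\theta\in\{1,\bar\sigma_n\}$ has length zero.
Thus
\begin{equation*}
\pi_{t_{-\varpi_k}}\pi_{w_0}=\pi_{w_0}\pi_{\sigma_{[k]}}\,\theta\,\pi_{w_0}.
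\end{equation*}
Apply this to $e^{L\kappa}f$, which is fixed by $\theta$ and $\pi_{w_0}$.
\end{proof}

\subsection{Creation operators}
Take variables $x_1,\dots,x_k$. Put $E=\sum x_a$, $\Eb=\sum x_a^{-1}$,
$x^L=(x_1\dotsm x_k)^L$, $\rho=(k-1,\dots,0)$ and
$a_\rho=\prod_{a<b}(x_a-x_b)$. Let $\mathcal R$ be the ring of power series
in the $x_a^{-1}$ over $\Sym$, with the $x_a$ adjoined.

For symmetric $g\in\mathcal R$ and a partition $\nu$ with at most $k$
parts, let $g_\nu$ be the coefficient of $x^{\nu+\rho}$ in $a_\rho g$. Put
$\langle g\rangle=g_\emptyset$. Then $\langle g\,s_\nu[\Eb]\rangle=g_\nu$.
If $g$ is a Laurent polynomial, $g_\nu$ is its coefficient at $s_\nu(x)$.
The creation operator of \cite{SZ1} is
\begin{equation*}
H_Rf=\bigl\langle x^L\,\Omega[Z\Eb]\,f[Z+(q-1)E]\bigr\rangle .
\end{equation*}
When these operators are composed, an earlier variable $x$ and a later
variable $x'$ contribute the factor $(1-x/x')/(1-qx/x')$. Inverting all
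variables and comparing with \eqref{K} gives
\begin{equation}\label{product}
H_{R_1}\dotsm H_{R_m}1=\sum_\tau K_{\tau;(R_1,\dots,R_m)}(q)\,s_\tau .
\end{equation}

\begin{lem}\label{conjugate}
For $f\in\Sym$ let $F=\TT f$ and
\begin{equation*}
G^{\mathrm{top}}=p^{kL}x^L\,\Theta_\dia[p^{-1}\Eb]\,
F[Z+(q-1)E+(q^{-1}-1)\Eb].
\end{equation*}
Then $\TT H_Rf=\sum_\nu G^{\mathrm{top}}_\nu\,\chi_\nu$.
\end{lem}
\begin{proof}
It suffices to take $f=\Omega[Zv]$, working coefficientwise in $v$. Both
$\Theta_\dia$ and $\Xi^{-1}$ satisfy
$\Theta[A+B]=\Theta[A]\,\Theta[B]\,\Omega[AB]$. So by \eqref{T},
\begin{equation*}
\begin{split}
\TT H_Rf&=\bigl\langle x^L\,\Theta_\dia[v+\Eb]\,\Xi[pv+p\Eb]\,
\Omega[pZ(v+\Eb)+(q-1)Ev]\bigr\rangle\\
&=\Theta_\dia[v]\,\Xi[pv]\,\bigl\langle x^L\,\Theta_\dia[\Eb]\,\Xi[p\Eb]\,
\Omega[pZ\Eb]\\
&\hspace{9em}\cdot\Omega[v(pZ+(q-1)E+(1-q)\Eb)]\bigr\rangle .
\end{split}
\end{equation*}
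Replacing each $x_a$ by $px_a$ does not change $\langle\ \rangle$, and
turns this into
$\langle G^{\mathrm{top}}\,\Xi[\Eb]\,\Omega[Z\Eb]\rangle$. Now use
\eqref{universal}.
\end{proof}

\subsection{A degree bound}
For $f\in\Sym$ let $h(f)$ be the degree of $f[Z+(1-q)u]$ in the variable
$u$. By \eqref{T}, $(\TT f)[Z+A]$ is obtained by applying $\TT$, in the
alphabet $Z$, to $f[Z+pA]$. Hence
\begin{equation}\label{hT}
h(\TT f)\le h(f).
\end{equation}
The next lemma is a form of a result of Lapointe and Morse \cite{LM}.

\begin{lem}\label{degree}
$h(H_Rf)\le\max(h(f),\,L+k-1)$.
\end{lem}
\begin{proof}
Put
\begin{equation*}
\Phi=a_\rho\,x^L\prod_a(x_a-qu)\cdot f[Z+(1-q)u+(q-1)E].
\end{equation*}
Then $(H_Rf)[Z+(1-q)u]$ is the sum over $\nu$ of $s_\nu[Z]$ times the
coefficient of $x^{\nu+\rho}$ in $\Phi/\prod_a(x_a-u)$, expanded in powers
of the $u/x_a$. The part of $\Phi/(x_a-u)$ with nonnegative exponents in
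$x_a$ is $(\Phi-\Phi|_{x_a=u})/(x_a-u)$. Since $\Phi$ is alternating, it
vanishes when two variables equal $u$. So the part with all exponents
nonnegative is
\begin{equation*}
\Bigl(\Phi-\sum_a\Phi|_{x_a=u}\Bigr)\Big/\prod_a(x_a-u).
\end{equation*}
We have $\deg_u\Phi\le k+h(f)$. At $x_a=u$ the argument of $f$ no longer
involves $u$, so $\deg_u\Phi|_{x_a=u}\le(k-1)+L+k$. The denominator has
degree $k$.
\end{proof}

\subsection{Comparison of the two operators}

\begin{prop}\label{compare}
If $h(f)\le L+n_*-1$, then
$\DD_R\bigl((\TT f)[\bz]\bigr)=(\TT H_Rf)[\bz]$.
\end{prop}
\begin{proof}
Let $F=\TT f$. For $I\subset[k]$ let $\Theta^I$ be $\Theta_\dia$ evaluated
at the variables $(px_a)^{-1}$ for $a\in I$ and $px_a$ for $a\notin I$. Put
\begin{equation*}
G^I=\prod_{a\in I}(px_a)^L\cdot\Theta^I\cdot
F\Bigl[Z+\sum_{a\in I}\bigl((q-1)x_a+(q^{-1}-1)x_a^{-1}\bigr)\Bigr],
\qquad G=\sum_IG^I .
\end{equation*}
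Thus $G^{[k]}=G^{\mathrm{top}}$. Write $Z=Z'+E+\Eb$ and treat $Z'$ as a
constant. Then $G$ is the right side of \eqref{difference} for the function
$F[Z'+E+\Eb]$, with $z_a=x_a$. Hence $G$ is a symmetric Laurent polynomial
in $x$ with coefficients in $\Sym$, say $G=\sum_\nu G_\nu[Z]\,s_\nu(x)$
with $\nu\in\Z^k$ dominant. By Lemma \ref{factor},
\begin{equation}\label{expand}
\DD_R(F[\bz])=\sum_\nu G_\nu[\bz]\ \pi_{w_0}(z^\nu).
\end{equation}

We first show that only partitions contribute. Consider the order of $G^I$
at $x_a=0$. If $a\notin I$ it is nonnegative. If $a\in I$, then $\Theta^I$
vanishes to order at least $k-1$, and the last factor has a pole of order
at most $h(F)$. By \eqref{hT} the order is at least
$L+k-1-h(f)\ge k-n_*$. So $G_\nu=0$ unless $\nu_k\ge k-n_*$.

The half sum of the positive roots of $\overline{\mathfrak g}$ has
coordinates $\bar\rho_i=n-i+c$, where $c=\frac12,1,0$ for $\hrt=B,C,D$. If
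$k-n_*\le\nu_k<0$, then $\nu_k+\bar\rho_k$ is one of
$\bar\rho_{k+1},\dots,\bar\rho_n$. So $\nu+\bar\rho$ is singular and
$\pi_{w_0}(z^\nu)=0$. If $\nu$ is a partition, then
$\pi_{w_0}(z^\nu)=\chi_\nu[\bz]$, because $k\le n_*$.

We next show that $G_\nu=G^{\mathrm{top}}_\nu$ for partitions $\nu$. The
denominators $1-x_b/x_a$ of $\Theta^I$ cancel against $a_\rho$, and its
other denominators are units of $\mathcal R$. So $a_\rho G^I$ lies in
$\mathcal R$. Let $b\notin I$. In the variable $x_b$, the factor $a_\rho$
has degree $k-1$. The denominator of $\Theta^I$ has degree $k$, $k+1$ or
$k-1$, according as $\dia=B$, $C$ or $D$. The other factors do not involve
$x_b$.

If $\dia\ne D$ and $I\ne[k]$, it follows that every monomial of
$a_\rho G^I$ has a negative exponent. If $\dia=D$ and $I\ne[k]$, there are
at least two such indices $b$, so every monomial has two nonpositive
exponents. In neither case does $x^{\nu+\rho}$ occur.

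Therefore \eqref{expand} equals
$\sum_\nu G^{\mathrm{top}}_\nu[\bz]\,\chi_\nu[\bz]$, and Lemma
\ref{conjugate} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{howe}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_j=H_{R_j}\dotsm H_{R_m}1$ and $f_{m+1}=1$. By Lemma \ref{degree} and
admissibility, $h(f_{j+1})\le L_j+n_*-1$. Proposition \ref{compare} and
descending induction on $j$ give $D_R=(\TT f_1)[\bz]$. The first assertion
now follows from \eqref{product}.

For the second, $w_\mu=\prod_jt_{-\varpi_{\mu_j}}$, and the lengths of
antidominant translations add. So the left side is $D_R$ with
$R_j=(L^{\mu_j})$. Apply (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{howe}]
Apply (K2), and write \eqref{K} for $R^t$ in variables $x_1,\dots,x_M$.
Theorem \ref{main} becomes
\begin{equation*}
D_R=q^{\|R\|}\,\CT\ x^{-\gamma(R^t)}\,
\frac{\prod_{a<b}(1-x_b/x_a)}{\prod_{a\prec b}(1-q^{-1}x_b/x_a)}
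\sum_\tau(\TT s_\tau)[\bz]\,s_{\tau^t}(x),
\end{equation*}
where $\prec$ refers to the blocks of $R^t$. Let $\omega$ be the involution
$s_\tau\mapsto s_{\tau^t}$. Applying it to \eqref{T} in the alphabet $v$
gives
\begin{equation*}
\sum_\tau(\TT s_\tau)[\bz]\,s_{\tau^t}(x)
=(\omega\Theta_\dia)(x)\,(\omega\Xi)(px)\prod_{a}\prod_{z\in\bz}(1+pzx_a).
\end{equation*}
The involution fixes $\Theta_B$ and exchanges $\Theta_C$ with $\Theta_D$.

Substitute $x_a=p^{-1}\xi_{M+1-a}^{-1}$. Then $(\omega\Xi)(px)$ and
$\prod_{a<b}(1-x_b/x_a)$ multiply to
$\prod_{\alpha\in\Phi'}(1-\alpha^{-1})$. The series $\omega\Theta_\dia$ and
the remaining denominator give
$\prod_{\beta\in\Psi}(1-q_\beta^{-1}\beta^{-1})^{-1}$. Also
$x^{-\gamma(R^t)}=p^{|R|}\xi^{-\hat\gamma}\prod_a\xi_a^{N/2}$. Finally,
skew Howe duality \cite{Ho} is the identity
\begin{equation*}
\prod_a\xi_a^{N/2}\prod_{z\in\bz}(1+z/\xi_a)
=\sum_{\la\subset(M^n)}\chi_\la[\bz]\,\psi_\la(\xi).
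\end{equation*}
This proves the formula. Nonnegativity follows because $D_R$ is the
character of a graded $\overline{\mathfrak g}$-module.
\end{proof}

\section{Demazure modules of type A}\label{secA}

We prove Theorem \ref{typeA}. The link between cyclic quivers and affine
Schubert varieties is due to Lusztig \cite[\S11]{Lu}; framed versions
appear in \cite{MV}.

\subsection{Lattices}
Put $\mathbb K=U((\zeta))$ and $\mathbb L=\zeta U[[\zeta]]$. The degree
zero part $\mathbb K_0$ has dimension $n$ over $\C((\zeta^r))$. A graded
$\C[[\zeta]]$-lattice $M\subset\mathbb K$ is the same thing as a periodic
chain of lattices $\zeta^{-j}M_j$ in $\mathbb K_0$.

Choose a homogeneous basis $u_1,\dots,u_n$ of $U$. Order the monomials
$u_i\zeta^k$ in $\mathbb K_0$ first by $k$ and then by $i$, and call the
lattices spanned by final segments \emph{standard}. The chain of
$\mathbb L$ consists of standard lattices, so its stabilizer $\mathbf P$ in
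$SL(\mathbb K_0)$ is a standard parahoric subgroup. Each lattice in
$\mathbb K_0$ determines a line in the semi-infinite wedge space. The
standard lattices give highest weight lines of the fundamental weights.

By the hypothesis on $U$, there is a lattice $M\supset\mathbb L$, spanned
by monomials, with $M/\mathbb L\in\YY^\circ$. By the theory of elementary
divisors, $\YY^\circ$ is the $\mathbf P$-orbit of $M/\mathbb L$. The chain
of $M$ is the image of a chain of standard lattices under some element $w$
of the affine Weyl group. So the tensor product over $0\le j<r$ of the
$l_j$-th powers of the lines of $\zeta^{-j}M_j$ is an extremal line, of
weight $w\La$ with $\La$ dominant. Its $\mathbf P$-span is $\VV_{w'}(\La)$,
where $w'$ is longest in $W_{\mathbf P}w$. Wedging with the lines of the
$\zeta^{-j}\mathbb L_j$ identifies $\VV$ with this span, up to a character.

Conversely, let $w$ and $\La$ be given. Take $r=n$ and $\dim U_j=1$, so
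that $\mathbf P$ is the Iwahori subgroup. Take $M=\zeta^{-cn}w\mathbb L$,
with $c$ so large that $M\supset\mathbb L$. Let $V=M/\mathbb L$, and let
the $l_j$ be the labels of $\La$. The factor $\zeta^{-cn}$ only shifts the
grading. This proves (a).

\subsection{Frames}
Let $\YY$ be the closure of $\YY^\circ$ in the product of the Grassmannians
of the $Q_j$. It is a Schubert variety. Let
$\LL=\bigotimes_j(\det N_j)^{-l_j}$ on $\YY$. Write $\Hom(V,U)$ for the
space of maps of degree zero. For $(A,\varphi)\in\XX\times\Hom(V,U)$ define
\begin{equation}\label{iota}
\iota:V\to Q,\qquad \iota(v)=\sum_{k\ge0}\varphi(A^kv)\,\zeta^{-k}.
\end{equation}
These are exactly the graded maps with $\iota A=\zeta\iota$. Let $S$ be the
open set on which $\iota$ is injective; it is nonempty, hence dense.

The map $(A,\varphi)\mapsto\iota(V)$ identifies $S$ with the bundle of
graded isomorphisms $V\to N$ over $\YY$. Indeed, both varieties are
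irreducible, and the mutually inverse formulas \eqref{iota} and
$A=\iota^{-1}\zeta\iota$ match their dense subsets lying over the orbit of
$A_0$ and over $\YY^\circ$.

Let $\mathcal S$ be the isotypic component of type
$\bigotimes_j(\det V_j)^{l_j}$ in $\C[\XX\times\Hom(V,U)]$. A linear form on
$\VV$ gives a polynomial in the maximal minors of $\iota$, which lies in
$\mathcal S$. An element of $\mathcal S$ restricts to $S$ and descends to a
section of $\LL$. Let $\widetilde\YY\to\YY$ be a Bott--Samelson resolution.
We obtain injections
\begin{equation*}
\VV^*\hookrightarrow\mathcal S\hookrightarrow H^0(\YY,\LL)
\hookrightarrow H^0(\widetilde\YY,\LL).
\end{equation*}
By the theorem of Kumar and Mathieu \cite[Chapter 8]{Ku}, the last space is
dual to the Demazure module. Hence $\VV^*\cong\mathcal S$. Since
$\C[\Hom(V,U)]=\bigoplus_\tau S_\tau V\otimes S_\tau U^*$, we have
$\mathcal S=\bigoplus_\tau\mathcal M_\tau\otimes S_\tau U^*$. By
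\eqref{iota}, the degree in $A$ matches the degree in $\zeta^{-1}$. This
proves (b). \qed

\begin{rem}\label{rational}
For large $U$ the smooth map $S\to\XX$ is surjective. Schubert varieties
are normal with rational singularities \cite[Chapter 8]{Ku}. So the same
holds for $\XX$, as is well known.
\end{rem}

\section{Proof of Theorem \ref{nofork}}

We use the notation introduced before Theorem \ref{nofork}. The argument is
that of Section \ref{operators}, with variables colored by $\Z/2n$.

\subsection{A path of configurations}
A \emph{configuration} is a map $a:\Z\to\mathbb R$ with $a(1-i)=1-a(i)$ and
$a(2n+1-i)=2n+1-a(i)$. We call $a(i)$ the position of particle $i$. The
group $W$ acts by $va=a\circ v^{-1}$. Every real root is a positive
multiple of some $\eps_i-\eps_{i'}$, and we regard it as the function
$a(i')-a(i)$. This identifies the set of configurations with the apartment.
The identity map lies in the fundamental alcove $\mathcal A$, and $w^{-1}$
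lies in $w\mathcal A$.

Let each particle $i$ travel at unit speed from $i$ to $w^{-1}(i)$ and then
stop. Let $a_t$ be the configuration at time $t$. For
$t\in\frac12\Z_{\ge0}$ let $W_t$ be the stabilizer of $a_t$, and put
\begin{equation*}
\partial_tF=\sum_{v\in W_t}v\Bigl(F\prod_\alpha(1-e^{-\alpha})^{-1}\Bigr).
\end{equation*}
The product is over the roots that vanish at $a_t$ and are positive on
$w\mathcal A$. For large $t$ the operator $\partial_t$ is the identity.

\begin{lem}\label{path}
$\pi_we^\La=\partial_0\partial_{1/2}\partial_1\dotsm e^{w\La}$.
\end{lem}
\begin{proof}
Each difference $a_t(i')-a_t(i)$ is monotone in $t$, and it cannot change
sign strictly between two consecutive half-integer times. By monotonicity,
every wall through $a_t$ separates $\mathcal A$ from $w\mathcal A$. Let
$g_t\in W$ be longest such that the closure of $g_t\mathcal A$ contains
$a_t$. This alcove lies on the same side as $w\mathcal A$ of every wall
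through $a_t$. So its closure also contains $a_{t+1/2}$.

The group $W^t=g_t^{-1}W_tg_t$ is a standard parabolic subgroup. Let
$\pi^t$ be the operator of its longest element. Then
$\partial_t=g_t\pi^tg_t^{-1}$, and $g_t$ is the longest element of
$g_{t-1/2}W^t$. Hence $\pi_{g_t}=\pi_{g_{t-1/2}}\pi^t$ and
$g_{t-1/2}^{-1}g_t\,\pi^t=\pi^t$. Since $g_0=1$ and $g_t=w$ for large $t$,
both sides of the lemma equal $\pi^0\pi^{1/2}\pi^1\dotsm e^\La$.
\end{proof}

In a configuration $a$, give particle $i$ the variable
$q^{n+1/2-a(i)}e^{\eps_i}$. It is unchanged by $i\mapsto i+2n$ and inverted
by $i\mapsto1-i$. For integer-valued $a$, let $\bz_j(a)$ be the sum of the
variables at position $j$.

Define weights $\La(a)$ by $\La(\mathrm{id})=\La$ and the following rule.
When a particle with variable $x$ moves from $j$ to $j-1$, its images under
the two symmetries moving with it, multiply $e^{\La(a)}$ by $(px)^{l_j}$.
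The rule is consistent because $l_j=l_{2-j}$. Exchanging the particles in
two adjacent positions shows, by induction on length, that
$\La(v^{-1})=v\La$ for $v\in W$. The rule is $W$-equivariant, so
$\La(va)=v\La(a)$.

\subsection{Colored creation operators}
For an integer $t\ge0$, let $k^t_j$ be the number of particles that leave
position $j$ downward at time $t$. Then
\begin{equation}\label{kernels}
k^t_j=\dim(\ker A_0^{t+1}/\ker A_0^t)_j,\qquad k^{t+1}_{j-1}\le k^t_j .
\end{equation}
Let $E_j$ be an alphabet of $k^t_j$ variables, said to have color $j$.
Applying $\langle\ \rangle$ in each color, define
\begin{equation*}
H_tf=\Bigl\langle\prod_j\prod_{x\in E_j}x^{l_j}\cdot
\Omega\bigl[{\textstyle\sum_j}Z_j\Eb_j\bigr]\,
f[Z_j-E_j+qE_{j+1}]\Bigr\rangle,\qquad f_t=H_tH_{t+1}\dotsm1 .
\end{equation*}

Consider the pairs consisting of an endomorphism $A$ of degree one and a
graded flag $F_\bullet$, of the same dimensions as $\ker A_0^\bullet$, with
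$AF_{t+1}\subset F_t$. They form a homogeneous vector bundle. The graded
dimensions of the kernels of the powers determine a nilpotent orbit, so
this bundle resolves $\XX$. By Remark \ref{rational}, the character of
$\C[\XX]$ is the Euler characteristic of the structure sheaf of the bundle.
Bott's theorem expresses its multiplicities by the constant term obtained
on composing the $H_t$. As in \eqref{product}, this gives
\begin{equation}\label{colorproduct}
f_0=\sum_\tau K^{\XX}_\tau(q)\,s_\tau .
\end{equation}

Let $h_c(f)$ be the degree in $u$ of $f$ after adding $u$ to $Z_c$ and
subtracting $qu$ from $Z_{c-1}$. As in \eqref{hT}, $h_c(\TT f)\le h_c(f)$.
In the proof of Lemma \ref{degree}, the factor
$\prod_a(x_a-qu)/(x_a-u)$ is now replaced by
\begin{equation*}
\prod_{x\in E_{c-1}}(1-qu/x)\prod_{x\in E_c}\frac{x}{x-u}.
\end{equation*}
The numerator $\Phi$ has degree at most $h_c(f)+k^t_{c-1}$ in $u$. Setting
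one variable of color $c$ equal to $u$ again removes $u$ from the argument
of $f$, and leaves degree at most $(k^t_c-1)+(l_c+1)+k^t_{c-1}$. Hence
\begin{equation*}
h_c(H_tf)\le\max\bigl(h_c(f)+k^t_{c-1}-k^t_c,\ l_c+k^t_{c-1}\bigr).
\end{equation*}
By \eqref{kernels} and descending induction, $h_c(f_t)\le l_c+k^t_{c-1}$.
Therefore
\begin{equation}\label{colordegree}
h_c(\TT f_{t+1})\le l_c+k^t_c .
\end{equation}

\subsection{The inductive step}
We prove, by descending induction on the integer $t$, that
\begin{equation}\label{claim}
\partial_t\partial_{t+1/2}\dotsm e^{w\La}=e^{\La(a_t)}\,(\TT f_t)[\bz(a_t)].
\end{equation}
This is clear for large $t$. For $t=0$ it is the theorem, by Lemma
\ref{path} and \eqref{colorproduct}.

Assume \eqref{claim} for $t+1$. Put $F=\TT f_{t+1}$ and $k_j=k^t_j$.
Identify $E_j$ with the variables, at time $t$, of the particles leaving
$j$ downward. Those leaving $j$ upward then have the variables
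$\Eb_{1-j}$. At time $t+\frac12$ the point $j-\frac12$ holds the variables
$pE_j$ and $p^{-1}\Eb_{2-j}$. The group $W_{t+1/2}$ permutes them. Its
factor there has type $\dia$ for $j=1$, type $\hrt$ for $j=n+1$, and type A
otherwise.

In $\partial_{t+1/2}$, summing the denominator over the stabilizer of
$a_{t+1}$ removes the roots of that stabilizer, as in Lemma \ref{factor}.
The remaining terms correspond to the configurations $va_{t+1}$. Each is
reached from $a_t$ by moving only the particles in some set $I$ of
variables, together with their images. So $\partial_{t+1/2}$ produces
$e^{\La(a_t)}G$ evaluated at $Z=\bz(a_t)$, where
\begin{equation*}
G=\sum_IG^I,\qquad
G^I=\prod_j\prod_{x\in I\cap E_j}(px)^{l_j}\cdot\Theta^I\cdot F[Z^I].
\end{equation*}
To form $Z^I$, each $x\in I$ of color $j$ subtracts $x$ from $Z_j$ and
$x^{-1}$ from $Z_{1-j}$, and adds $qx$ to $Z_{j-1}$ and $(qx)^{-1}$ to
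$Z_{2-j}$. The factors of $\Theta^I$ in colors $1$ and $n+1$ are those of
Proposition \ref{compare}. For $2\le j\le n$, the colors $j$ and $2-j$
contribute $\prod(1-s'/s)^{-1}$. Here $s$ runs over the $k_j$ variables at
$j-\frac12$ that end below this point, and $s'$ over the $k_{2-j}$ that
end above it. As in Proposition \ref{compare}, $G$ is a Laurent
polynomial, symmetric in each color, identically in $Z$.

Let $x$ have color $j$. Suppose $x\in I$. Then $\Theta^I$ vanishes to order
at least $k_{2-j}$ at $x=0$. By \eqref{colordegree}, $F[Z^I]$ has a pole of
order at most $l_{2-j}+k_{2-j}$. Since $l_j=l_{2-j}$, the term $G^I$ is
regular at $x=0$. Suppose $x\notin I$. Then $G^I$ is again regular at
$x=0$. Moreover the denominator of $\Theta^I$ has degree at least $k_j$ in
$x$, while the Vandermonde product of color $j$ has degree $k_j-1$.

It follows that $G$ is a polynomial. It also follows, as in Proposition
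\ref{compare}, that its Schur coefficients are those of the term
$G^{\mathrm{top}}$ in which all the particles move.

The group $W_t$ is the product, over $1\le j\le n$, of the symmetric groups
of the particles at $j$. The positive system used in $\partial_t$ lists the
downward movers first and the upward movers last. So $\partial_t$ sends
$s_\nu[E_j]\,s_{\nu'}[E_{1-j}]$ to the irreducible general linear
character, in the variables $\bz_j=\bz_j(a_t)$, of highest weight
$(\nu_1,\nu_2,\dots,0,\dots,0,\dots,-\nu'_2,-\nu'_1)$. By \cite{Ko}, this
is the coefficient of $s_\nu(v_j)\,s_{\nu'}(v_{1-j})$ in
$\Omega[\bz_jv_j+\bz_{1-j}v_{1-j}-v_jv_{1-j}]$. Hence the left side of
\eqref{claim} is $e^{\La(a_t)}$ times
\begin{equation*}
\bigl\langle G^{\mathrm{top}}\,\Xi[\Eb]\,
\Omega[{\textstyle\sum_j}Z_j\Eb_j]\bigr\rangle\Big|_{Z=\bz(a_t)} .
\end{equation*}
Finally,
\begin{equation*}
\begin{split}
\Theta[v+\Eb]&=\Theta[v]\,\Theta[\Eb]\,\Omega[{\textstyle\sum_j}v_j\Eb_{2-j}],\\
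\Xi[v+\Eb]&=\Xi[v]\,\Xi[\Eb]\,\Omega[-{\textstyle\sum_j}v_j\Eb_{1-j}].
\end{split}
\end{equation*}
With these identities, the computation in Lemma \ref{conjugate} shows that
the bracket equals $\TT H_tf_{t+1}$. This proves \eqref{claim}. \qed

\section{Cohomology vanishing for cyclic quivers}

Let $V$ and $G$ be as in Section \ref{arbitrary}, and let $d=\dim V$. Fix
$0=d_0<d_1<\dots<d_m=d$ and degrees $i_1,\dots,i_m\in\Z/r$. Let $\ZZ$ be the
variety of pairs $(A,F)$ of the following kind. The endomorphism $A$ has
degree one, and $F$ is a complete flag of graded subspaces of $V$. For each
$s$, the quotient $F_{d_s}/F_{d_{s-1}}$ lies in degree $i_s$, and
$AF_{d_s}\subset F_{d_{s-1}}$.

For $\gamma\in\Z^d$ let $\LL_\gamma=\bigotimes_k(F_k/F_{k-1})^{-\gamma_k}$.
Call $\gamma$ \emph{dominant} if $\gamma_k\ge\gamma_{k'}$ whenever $k<k'$
and the corresponding quotients have the same degree.

\begin{thm}\label{vanishing}
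If $\gamma$ is dominant, then $H^i(\ZZ,\LL_\gamma)=0$ for all $i>0$.
\end{thm}

Keeping only the subspaces $F_{d_s}$ maps $\ZZ$ onto Lusztig's convolution
diagram. By Bott's theorem, the theorem is therefore
\cite[Conjecture 2.15]{OS} for cyclic quivers. It implies that their quiver
Kostka--Shoji polynomials have nonnegative coefficients for dominant
weights. The case $r=1$ is due to Kato \cite{Ka}, and special cases with
$r>1$ are in \cite{FI,Hu}. The use of Bott--Samelson varieties follows
\cite{FI,Ka}. Letting the framing $U$ grow avoids any analysis of the
boundary of a compactification.

\begin{proof}
Fix $i>0$, and take $\dim U_j=d+i+1$ for all $j$. Let $\mathcal C$ be the
variety of chains $0=N_0\subset\dots\subset N_d\subset Q$ satisfying the
same conditions as $F$, with $\zeta$ in place of $A$. Let $M^s$ be the
preimage of $N_{d_s}$ in $\mathbb K$. The $s$-th block of the chain is a
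partial flag in $(\zeta^{-1}M^{s-1}/M^{s-1})_{i_s}$. So $\mathcal C$ is a
tower of flag bundles, and is smooth and projective.

Suppose first that $\gamma$ is dominant and nonnegative. On $\mathcal C$,
the bundle $\LL_\gamma$ is then a product of nonnegative powers of the
globally generated bundles $(\det(N_k)_j)^{-1}$. So it is nef. We claim
that $H^i(\mathcal C,\LL_\gamma)=0$.

Choose a point of $\mathcal C$ all of whose lattices are standard, and let
$\mathbf P_s$ be the stabilizer of its lattice $M^s$. The parahoric
$\mathbf P_{s-1}$ is transitive on the choices for the $s$-th block.
Concatenating reduced words for the longest elements of
$\mathbf P_0,\dots,\mathbf P_{m-1}$ therefore gives a Bott--Samelson variety
$\mathcal B$ that surjects onto $\mathcal C$. Pullback to $\mathcal B$ is
injective on cohomology, as one sees by restricting to a resolved
multisection and taking the trace.

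The anticanonical class of $\mathcal B$ is $\partial+\mathcal N$, where
$\partial$ is the boundary, a simple normal crossing divisor, and
$\mathcal N$ is nef \cite[\S8.1]{Ku}. Some positive combination
$\mathcal H$ of the components of $\partial$ is ample; compare \cite{AS}.
For small $\varepsilon>0$, the divisor $\partial-\varepsilon\mathcal H$ has
coefficients in $(0,1)$, and
\begin{equation*}
\LL_\gamma-K_{\mathcal B}-(\partial-\varepsilon\mathcal H)
=\LL_\gamma+\mathcal N+\varepsilon\mathcal H
\end{equation*}
is ample. The Kawamata--Viehweg vanishing theorem proves the claim.

Let $S\subset\ZZ\times\Hom(V,U)$ be the open set where \eqref{iota} is
injective. It is a principal $G$-bundle over $\mathcal C$. Its complement
lies in the locus where $\varphi$ is not injective, so it has codimension
at least $i+2$. Hence
\begin{equation*}
0=H^i(\mathcal C,\LL_\gamma)=H^i(S,\LL_\gamma)^G
=\bigoplus_\tau\bigl(H^i(\ZZ,\LL_\gamma)\otimes S_\tau V\bigr)^G\otimes S_\tau U^* .
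\end{equation*}
Now let $\gamma$ be any dominant weight, and apply this to $\gamma+(c^d)$
for large $c$. This twists $\LL_\gamma$ by $(\det V)^{-c}$. Every
irreducible $G$-module has the form $S_\tau V\otimes(\det V)^{-c}$ for all
large $c$, with $S_\tau U\ne0$. So $H^i(\ZZ,\LL_\gamma)=0$.
\end{proof}

\begin{rem}
The analogous statement for arbitrary quivers is false, even for
$\gamma=0$. Take three arrows $A_1,A_2,A_3:\C^3\to\C^3$ between two
vertices, and stable flags with dimension vectors $(0,2)$, $(1,2)$, $(1,3)$
and $(3,3)$. The general fiber of the convolution diagram over the space of
representations is the smooth plane cubic $\det(A_1v,A_2v,A_3v)=0$. So its
structure sheaf has nonzero $H^1$.
\end{rem}

\end{document}
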